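\documentclass[12pt,onecolumn,oneside,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{{\tt E}}
\newcommand{\bH}{\mathbf H}\newcommand{\bW}{\mathbf W}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bB}{\mathbf B}\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}\newcommand{\bT}{\mathbf T}\newcommand{\bV}{\mathbf V}
\newcommand{\bA}{\mathbf A}\newcommand{\bX}{\mathbf X}\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\boldsymbol\Sigma}\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}\newcommand{\tn}{\tilde n}\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Performance Analysis of Optimal Beamforming in MIMO Multi-Hop AF Systems}
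\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies eigen-beamforming over a multiple-input multiple-output (MIMO) fixed-gain amplify-and-forward (AF) chain with any number of hops, any antenna numbers and noise at every receiving node. The exact distribution of the largest eigenvalue of the end-to-end channel was previously available for two Rayleigh hops. We obtain the joint law of all the eigenvalues for any number of Rayleigh hops, as one determinant whose entries are averages over a scalar chain. We then find the leading term at zero of the cumulative distribution function (cdf) of every ordered eigenvalue, for every smooth, rapidly decreasing fading density that is positive at the origin. This includes Rician fading, correlation within and between hops, and colored noise. The leading term is $GCx^d\ln^\kappa(1/x)$, where $d$, $\kappa$ and $C$ are explicit and depend only on the antenna numbers and the index of the eigenvalue. The fading law and the noise enter only through $G$, which is one value of an entire function. In Rayleigh fading $G$ is a determinant, and for the largest eigenvalue over two hops it is an explicit polynomial in the relay gain. The array gain of every eigenmode follows. We also show that the asymptotic power gain of beamforming over orthogonal space-time block coding (OSTBC) does not depend on the fading law or the noise covariances.
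\end{abstract}

\section{Introduction}
A fixed-gain amplify-and-forward (AF) relay needs no channel knowledge, but it forwards its own noise. In a multiple-input multiple-output (MIMO) chain of such relays, the noise at the destination is therefore colored by the same random matrices that carry the signal. The performance of beamforming is governed by the eigenvalues of the whitened end-to-end channel, which is not a product of independent matrices.

For two Rayleigh hops, Jin \emph{et al.} \cite{Jin} found the unordered eigenvalue density. Zhong, Ratnarajah, Jin and Wong \cite[Theorem 1]{Zhong} found the exact cumulative distribution function (cdf) of the largest eigenvalue. They expanded it near zero when one node has a single antenna, and left open both the general expansion and the multi-stream case. For longer chains, Yang and Belfiore \cite{Yang} determined the diversity-multiplexing tradeoff, large-antenna limits were studied in \cite{Hoydis,Girnyk}, and Coon \cite{Coon} treated the outage of scalar chains by Mellin transforms.

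More is known when the relays are noiseless and the hops have independent standard Gaussian entries. The squared singular values of such a product form a polynomial ensemble \cite{AIK,KS}. The exponents describing its degeneracy have been studied in \cite{Yang} and, for deep linear networks, in \cite{Aoyagi,LR}. Recently Tian \cite{Tian} obtained the small-ball asymptotics of its operator and Frobenius norms, with the logarithmic factor and the constant, through a rule for filling energy levels. That is the closest earlier work to our asymptotic results. Its theorems do not cover relay noise, other fading laws or the lower eigenvalues.

This paper makes three contributions, each for any number of hops and any antenna numbers. First, Theorem~\ref{th:exact} gives the exact joint eigenvalue law in Rayleigh fading with noisy relays. Second, Theorem~\ref{th:asy} gives the leading term at zero of the cdf of every ordered eigenvalue, under a general fading law with arbitrary noise covariances. Its special case of the largest eigenvalue, standard Gaussian hops, noiseless relays and white destination noise is Tian's result. Third, Theorem~\ref{th:G} evaluates the constant in Rayleigh fading. In particular, Corollary~\ref{co:dual} supplies the general dual-hop expansion left open in \cite{Zhong}.

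The first proof rests on the fact that Gaussian multiplication preserves polynomial ensembles \cite{KS,Kuijlaars}. Relay noise preserves them too, because it translates the reciprocal eigenvalues. The second proof uses the spherical transform, which Kieburg and K\"osters \cite{KK} applied to products of independent invariant matrices. The additional observation here is that the poles of this transform are confined to the same places, with the same maximal orders, even when independence and invariance fail.

Section II describes the model, Section III states the eigenvalue results, and Section IV applies them to outage, symbol error rate (SER) and capacity. Section V summarizes the results and their limits. The longer proofs are in the appendices.

We write $(\cdot)^\dag$ for the conjugate transpose, $\E$ for expectation, and $\mathcal{CN}^{a\times b}$ for matrices with independent standard complex Gaussian entries. The rising factorial is $(\alpha)_l=\alpha(\alpha+1)\cdots(\alpha+l-1)$. The Vandermonde product is $\Delta(\bv)=\prod_{i<j}(v_j-v_i)$, and $\Delta_q=\Delta(0,1,\dots,q-1)=\prod_{j<q}j!$. A determinant divided by a Vandermonde product is extended by continuity to coinciding arguments. Empty products and determinants equal one.

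\section{System Model}
There are $N\ge1$ hops, and node $k$ has $n_k$ antennas. Node $0$ is the source and node $N$ is the destination. We write $n=\tn_0\le\tn_1\le\dots\le\tn_N$ for the antenna numbers in increasing order. The received signals are
\begin{equation}
\mathbf y_k=\bH_k\mathbf y_{k-1}+\boldsymbol\eta_k,\qquad k=1,\dots,N,
\end{equation}
where the $n_k\times n_{k-1}$ matrix $\bH_k$ includes the fixed forwarding matrix of node $k-1$. The noises are independent and Gaussian, with covariances $\bS_k\succeq0$ and $\bS_N\succ0$. With $\bQ_k=\bH_N\cdots\bH_{k+1}$ and $\bQ_N=\bI$, put
\begin{equation}
\bR=\sum_{k=1}^N\bQ_k\bS_k\bQ_k^\dag,\qquad \bW=\bQ_0^\dag\bR^{-1}\bQ_0 .
\end{equation}
We consider two fading models.
\begin{itemize}
\item[(R)] The $\bH_k\in\mathcal{CN}^{n_k\times n_{k-1}}$ are independent, $\bS_k=\sigma_k\bI$ with $\sigma_k\ge0$ for $k<N$, and $\bS_N$ has eigenvalues $\bz=(z_1,\dots,z_{n_N})$.
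\item[(G)] The tuple $\bH=(\bH_1,\dots,\bH_N)$ has a joint density $f$ with $f(\mathbf 0)>0$. It is a Schwartz function, i.e., it and all its derivatives decrease faster than any power. The $\bS_k$ are arbitrary.
\end{itemize}
Model (R) covers scalar relay gains, path losses and receive correlation at the destination, since these can be moved into the noise covariances. The channel of \cite{Zhong} is (R) with $N=2$, $\sigma_1=a$ and $\bS_2=\bI$. Model (G) contains every nondegenerate jointly Gaussian law, with any mean, and allows any invertible forwarding matrices. We call (R) with all $\sigma_k=0$ and $\bS_N=\bI$ the \emph{reference channel}.

In both models $\bW$ almost surely has $n$ nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Optimal single stream beamforming with power $\rho$ attains the signal-to-noise ratio (SNR) $\rho\lambda_1$. Our $\rho$ corresponds to $a\rho$ in \cite{Zhong}. In multi-stream beamforming, a stream sent with power $\rho$ on the $r$-th eigenmode has SNR $\rho\lambda_r$. We write $F_r(x)=\Pr(\lambda_r\le x)$ and $\bu=(1/\lambda_1,\dots,1/\lambda_n)$.

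\section{Statistical Properties of the Eigenvalues}

\subsection{Exact Expressions for the cdf}
For positive variables $\xi_0,\dots,\xi_{N-1}$, let
\begin{equation}
Y=\sum_{k=1}^{N-1}\sigma_k\,\xi_k\xi_{k+1}\cdots\xi_{N-1}.
\end{equation}
For $\Re s<n$, let $\E_s$ denote integration against $\prod_{k=0}^{N-1}\xi_k^{n_k-s-1}e^{-\xi_k}d\xi_k/\Gamma(n_k-s)$. When $s$ is real, this makes the $\xi_k$ independent gamma variables with shapes $n_k-s$. Define
\begin{equation}\label{eq:mu}
\mu(s,z)=\E_s\{(z+Y)^s\},\qquad z>0 .
\end{equation}
Repeated integration by parts in each $\xi_k$ continues this integral to an entire function of $s$ and of the shapes, taken as independent complex parameters. Hence, at an integer $j\ge0$, $\mu(j,z)$ is the monic polynomial obtained by expanding $(z+Y)^j$ and replacing each power $\xi_k^l$ by $(n_k-j)_l$.

\begin{theorem}\label{th:exact}
Under (R), every bounded measurable function $\chi$ satisfies
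\begin{equation}\label{eq:exact}
\E\Big\{\prod_{l=1}^n\chi(\lambda_l)\Big\}=\frac{\det[\phi_{j}(z_i)]_{1\le i\le n_N,\ 0\le j<n_N}}{\Delta(\bz)},
\end{equation}
where
\begin{equation}\label{eq:phi}
\phi_j(z)=\begin{cases}
\E_j\Big\{(z+Y)^j\,\chi\Big(\dfrac{\xi_0\cdots\xi_{N-1}}{z+Y}\Big)\Big\},&j<n,\\[2mm]
\mu(j,z),&j\ge n.
\end{cases}
\end{equation}
If $\bS_N=z\bI$, the right side of (\ref{eq:exact}) is $\det[\partial_z^i\phi_j(z)/i!]_{0\le i,j<n_N}$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{ap:exact}.
\end{IEEEproof}

These expectations determine the joint law of the eigenvalues. The marginal cdfs are obtained as follows.

\begin{corollary}\label{co:cdf}
Under (R), $F_1(x)$ is given by (\ref{eq:exact}) with $\chi=1_{[0,x]}$. More generally, $F_r(x)$ is the sum of the coefficients of $\omega^0,\dots,\omega^{r-1}$ in (\ref{eq:exact}) with $\chi=1_{[0,x]}+\omega1_{(x,\infty)}$.
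\end{corollary}
\begin{IEEEproof}
The event $\lambda_r\le x$ says that at most $r-1$ eigenvalues exceed $x$.
\end{IEEEproof}

For $N=2$ and $r=1$ this is another form of \cite[Theorem 1]{Zhong}. For example, with antennas $(1,1,2)$ we have $\phi_1(z)=z$ and $\phi_0(z)=1-2e^{-ax}\sqrt{xz}K_1(2\sqrt{xz})$, where $K_v$ is the modified Bessel function. Hence $F_1(x)=\phi_0(1)-\phi_0'(1)=1-2xe^{-ax}K_2(2\sqrt x)$, as in \cite[Corollary 2]{Zhong}.

\subsection{Asymptotic Expansions for the cdf}
We now work under (G). The spherical function and the spherical transform of the eigenvalues are
\begin{equation}
\varphi_\bs(\bu)=\frac{\Delta_n\det[u_i^{s_j}]_{i,j=1}^n}{\Delta(\bs)\Delta(\bu)},\qquad Z(\bs)=\E\{\varphi_\bs(\bu)\}.
\end{equation}
The same formula defines $\varphi$ for vectors of any other length. We normalize $Z$ by setting
\begin{equation}\label{eq:G}
G(\bs)=Z(\bs)\prod_{j=1}^n\prod_{k=1}^N\frac{\Gamma(\tn_k-j+1)}{\Gamma(\tn_k-s_j)} .
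\end{equation}

\begin{lemma}\label{le:entire}
Under (G), the expectation defining $Z(\bs)$ converges absolutely when all $\Re s_j<n$, and $G$ extends to a symmetric entire function on $\mathbb C^n$. For the reference channel, $G\equiv1$. The continuation of $Z$ is $O((1+\|\bs\|)^{-A})$ for every $A$, as long as the $\Re s_j$ are bounded and each $s_j$ is at distance at least $1/4$ from the integers $n,n+1,\dots$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{ap:entire}, where (\ref{eq:Gint}) gives a convergent integral for every value of $G$.
\end{IEEEproof}

The following bookkeeping is the filling rule of \cite{Tian}, stopped after $n-r+1$ entries. Merge the $N$ sequences $\tn_k,\tn_k+1,\tn_k+2,\dots$, for $1\le k\le N$, into one list $p_1\le p_2\le\cdots$. An integer $p$ occurs in it $\nu(p)=\#\{k\ge1:\tn_k\le p\}$ times. For $1\le r\le n$, put
\begin{equation}
m=n-r+1,\qquad \nu=\nu(p_m),\qquad b=\#\{i\le m:p_i=p_m\},
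\end{equation}
\begin{equation}
d_r=\sum_{i=1}^m(p_i-n+i),\qquad \kappa_r=b(\nu-b).
\end{equation}
Let $\Gamma^*(j)=(j-1)!$ for integers $j\ge1$ and $\Gamma^*(j)=1/|j|!$ for integers $j\le0$. Finally, with $\theta(p)=\binom p{r-1}\prod_{k=1}^N\Gamma^*(\tn_k-p)$, define
\begin{equation}\label{eq:C}
C_r=\prod_{j=0}^{b-1}\frac{j!}{(\nu-b+j)!}\ \prod_{\substack{i,j\le m\\ p_i<p_j}}(p_j-p_i)^2\ \prod_{i=1}^m\frac{\theta(p_i)\,(p_i-n)!}{\theta(n-i)\,(p_i-n+m)!}.
\end{equation}

\begin{theorem}\label{th:asy}
Under (G), for each $1\le r\le n$ there is a polynomial $P_r$ such that, for every $\epsilon\in(0,1)$,
\begin{equation}
F_r(x)=x^{d_r}P_r\big(\ln(1/x)\big)+O(x^{d_r+\epsilon}),\qquad x\to0 .
\end{equation}
It has degree exactly $\kappa_r$ and leading coefficient $G_rC_r$, where
\begin{equation}
G_r=G(0,1,\dots,r-2,p_1,\dots,p_m)>0 .
\end{equation}
In addition,
\begin{equation}\label{eq:laplace}
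\E\{e^{-{\rm tr}\bW/x}\}\sim G_1C_1\frac{\prod_{i=1}^np_i!}{\Delta_n}\,x^{d_1}\ln^{\kappa_1}(1/x).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{ap:asy}, where (\ref{eq:residue}) gives the whole polynomial $P_r$.
\end{IEEEproof}

The numbers $d_r$ are the corner values of the tradeoff curve in \cite{Yang}. For the reference channel and $r=1$, the theorem is due to Tian \cite{Tian}. For instance, four $2\times2$ hops give $d_1=3$, $\kappa_1=4$ and $C_1=1/48$, as found there.

\subsection{The Constant in Rayleigh Fading}
For $\bs\in\mathbb C^n$, let $\bs^{(k)}=(s_1,\dots,s_n,n,n+1,\dots,n_k-1)$, a vector of length $n_k$.

\begin{theorem}\label{th:G}
Under (R),
\begin{equation}\label{eq:GR}
G(\bs)=\frac{\Delta_{n_N}\det\big[\mu(s^{(N)}_j,z_i)\big]_{i,j=1}^{n_N}}{\Delta(\bs^{(N)})\,\Delta(\bz)} .
\end{equation}
Let $\bO_k\succ0$ have order $n_k$, and let $\bv_k$ list the eigenvalues of $\bO_k^{-1}$. Replacing $\bH_1$ by $\bH_1\bO_0^{1/2}$ multiplies $G(\bs)$ by $\varphi_{\bs^{(0)}}(\bv_0)$. If the relays are noiseless, replacing every $\bH_{k+1}$ by $\bH_{k+1}\bO_k^{1/2}$ multiplies $G(\bs)$ by $\prod_{k=0}^{N-1}\varphi_{\bs^{(k)}}(\bv_k)$.
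\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{ap:G}.
\end{IEEEproof}

For the channel of \cite{Zhong}, the constant is elementary.

\begin{corollary}\label{co:dual}
Under (R) with $N=2$, $\sigma_1=a$ and $\bS_2=\bI$, put $\delta=\max(0,\tn_0+\tn_1-\tn_2)$ and
\[
h=\max\Big(0,\min\Big(n_1,n_2,\Big\lfloor\frac{n_1+n_2-n_0}2\Big\rfloor\Big)\Big),\qquad \alpha=n_1+n_2-n_0-2h .
\]
Then $d_1=\tn_0\tn_1-\lfloor\delta^2/4\rfloor$. Also $\kappa_1=1$ if $\delta$ is odd and $\kappa_1=0$ otherwise, and
\begin{equation}\label{eq:hankel}
G_1=\frac{\det\Big[\sum_{l=0}^{n_0}\binom{n_0}{l}a^l(\alpha+i+j+l)!\Big]_{i,j=0}^{h-1}}{\prod_{j=0}^{h-1}j!\,(\alpha+j)!}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix~\ref{ap:dual}.
\end{IEEEproof}

For antennas $(2,2,2)$ and $(3,3,3)$ we obtain, respectively,
\[
F_1(x)\sim\frac{1+2a+2a^2}{4}\,x^3,\qquad F_1(x)\sim\frac{1+6a+18a^2+24a^3}{3456}\,x^7\ln\frac1x .
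\]
When $n_0=1$ and $n_1=n_2$, the constant in \cite[Theorem 3]{Zhong} contains $\Gamma(0)$. The corollary shows that the true order in that case is $x^{n_1}\ln(1/x)$.

\section{Performance Analysis}

\subsection{Outage Probability}
The $r$-th stream has outage probability $F_r(\gamma_{\sf th}/\rho)$ at threshold $\gamma_{\sf th}$. Under (R) it is given exactly by Corollary~\ref{co:cdf}, and under (G) it satisfies
\begin{equation}\label{eq:out}
P_{\sf out}\sim G_rC_r(\gamma_{\sf th}/\rho)^{d_r}(\ln\rho)^{\kappa_r},\qquad\rho\to\infty .
\end{equation}
In \cite{Zhong} the gain $a$ varies with the transmit power and tends to a positive limit. Formula (\ref{eq:out}) then holds with the limiting value. Indeed, if each $\bS_k$ is changed by a factor in $[1-\epsilon,1+\epsilon]$, the new $\lambda_r$ lies between $\lambda_r/(1+\epsilon)$ and $\lambda_r/(1-\epsilon)$.

In a long chain of equal arrays, only the noise near the destination affects the leading term.

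\begin{proposition}
Under (R), let all $n_k=n$ and let $N\ge n$. Then $d_1=n(n+1)/2$, $\kappa_1=n(N-n)$, and $G_1$ does not depend on $\sigma_1,\dots,\sigma_{N-n}$.
\end{proposition}
\begin{IEEEproof}
Here $p_1=\dots=p_n=n$ and $\nu=N$. By (\ref{eq:GR}), $G_1$ involves only the derivatives $\partial_s^l\mu(n,z)$ with $l<n$. Differentiating (\ref{eq:mu}) in $\sigma_k$ raises the shapes of $\xi_k,\dots,\xi_{N-1}$ by one. Thus $\partial\mu/\partial\sigma_k$ is $(n-s)^{N-k}$ times an entire function of $s$. For $k\le N-n$ it vanishes to order at least $n$ at $s=n$.
\end{IEEEproof}

\subsection{SER}
We use the usual form ${\rm SER}_r=\E\{c_1Q(\sqrt{2c_2\rho\lambda_r})\}$, where $Q$ is the Gaussian tail function and $c_1,c_2$ depend on the modulation.

\begin{proposition}\label{pr:ser}
Under (G), as $\rho\to\infty$,
\begin{equation}
{\rm SER}_r\sim\frac{c_1\Gamma(d_r+\frac12)}{2\sqrt\pi}\,G_rC_r\,(c_2\rho)^{-d_r}(\ln\rho)^{\kappa_r}.
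\end{equation}
\end{proposition}
\begin{IEEEproof}
Integration by parts gives
\[
{\rm SER}_r=\frac{c_1}{2\sqrt\pi}\int_0^\infty y^{-1/2}e^{-y}F_r\Big(\frac y{c_2\rho}\Big)dy .
\]
By Theorem~\ref{th:asy}, $F_r(x)\le{\rm const}\cdot x^{d_r}(1+|\ln x|)^{\kappa_r}$ for all $x>0$, so dominated convergence applies.
\end{IEEEproof}

An orthogonal space-time block code of rate $R_c$ has SNR $\rho\,{\rm tr}\bW/(R_cn_0)$ after noise whitening \cite{DMM}. It can therefore be compared with beamforming through (\ref{eq:laplace}).

\begin{proposition}
Under (G), consider the powers that OSTBC and single stream beamforming need for the same outage probability, or for the same SER with the same modulation. As that probability tends to zero, their ratio tends to
\begin{equation}\label{eq:gain}
R_cn_0\left(\frac{\prod_{i=1}^np_i!}{d_1!\,\Delta_n}\right)^{1/d_1}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
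Karamata's Tauberian theorem \cite[Ch. XIII.5]{Feller} says that a nonnegative variable with Laplace transform asymptotic to $At^{-d}\ln^\kappa t$ as $t\to\infty$ has cdf asymptotic to $Ax^d\ln^\kappa(1/x)/\Gamma(d+1)$ as $x\to0$. By (\ref{eq:laplace}), $\Pr({\rm tr}\bW\le x)/F_1(x)$ thus tends to the expression in parentheses in (\ref{eq:gain}). Both cdfs vary regularly with index $d_1$, which gives the claim for outage. The proof of Proposition~\ref{pr:ser} transfers it to the SER.
\end{IEEEproof}

The constant $G_1$ has cancelled. So the gain is the same for every fading law in (G) and all noise covariances, and it equals the value implied by \cite{Tian} for the reference channel. For $n=1$ it is $R_cn_0$, which extends the dual-hop value in \cite{Zhong}. For antennas $(2,2,2)$ and the Alamouti code it is $2(2/3)^{1/3}$, or about $2.42$ dB.

\subsection{Ergodic Capacity}
Under (R), and apart from the duplexing factor, single stream beamforming achieves
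\begin{equation}
\E\{\ln(1+\rho\lambda_1)\}=\int_0^\infty\frac{\rho\,(1-F_1(x))}{1+\rho x}\,dx
\end{equation}
nats per channel use, with $F_1$ given by Corollary~\ref{co:cdf}. With isotropic input, taking $\chi(\lambda)=(1+\rho\lambda/n_0)^{-t}$, $t\ge0$, in Theorem~\ref{th:exact} gives the Laplace transform of the mutual information $\ln\det(\bI+\rho\bW/n_0)$.

\section{Conclusion}
We have found the exact eigenvalue law of a Rayleigh AF chain of any length, and the leading high-SNR term for every eigenmode under general smooth fading. Relay noise, correlation and line-of-sight components change this term by a single factor, which cancels when beamforming is compared with OSTBC. Two limits remain. The determinant formulas do not cover line-of-sight components or correlation at noisy relays, for which $G_r$ is given only by the integral (\ref{eq:Gint}). Densities that vanish or are not smooth at the origin, as in general Nakagami fading, lie outside model (G).

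\appendices

\section{Proof of Theorem \ref{th:exact}}\label{ap:exact}
We use the known eigenvalue density of a Gaussian quadratic form \cite{CWS}, written in reciprocal variables.

\begin{lemma}\label{le:wishart}
Let $\bB\succ0$ have order $M$, and let $\bB^{-1}$ have eigenvalues $\bv$. Let $\bH\in\mathcal{CN}^{M\times L}$ and $q=\min(M,L)$. The reciprocals $\mathbf y$ of the $q$ nonzero eigenvalues of $\bH^\dag\bB\bH$, in random order, have density
\begin{equation}
c_{M,L}\frac{\Delta(\mathbf y)}{\Delta(\bv)}\det\big[w(v_i,y_1),\dots,w(v_i,y_q),v_i^L,\dots,v_i^{M-1}\big]_{i=1}^M .
\end{equation}
Here $w(v,y)=v^Ly^{-L-1}e^{-v/y}$, the constant depends only on $M$ and $L$, and the monomial columns are absent when $M\le L$.
\end{lemma}

We prove a slightly more general identity. Let $g_0,\dots,g_{n-1}$ be measurable functions with $|g_j(u)|\le{\rm const}\cdot(1+u)^\beta$ for some $0\le\beta<n$. We claim that
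\begin{equation}\label{eq:general}
\E\Big\{\frac{\det[g_j(u_l)]}{\Delta(\bu)}\Big\}=\frac{\det[\phi_j(z_i)]}{\Delta(\bz)},
\end{equation}
where $\phi_j=\mu(j,\cdot)$ for $j\ge n$ and
\begin{equation}\label{eq:phig}
\phi_j(z)=\int g_j\Big(\frac{z+Y}{\xi_0\cdots\xi_{N-1}}\Big)\prod_{k=0}^{N-1}\frac{\xi_k^{n_k-1}e^{-\xi_k}}{\Gamma(n_k-j)}\,d\xi_k,\qquad j<n .
\end{equation}
The theorem is the case $g_j(u)=u^j\chi(1/u)$.

\emph{1) A matrix recursion.} For $0\le k<N$, put
\[
\bR_k=\sum_{l>k}\bQ_l\bS_l\bQ_l^\dag,\qquad \bW_k=\bQ_k^\dag\bR_k^{-1}\bQ_k,\qquad \bB_k=\bW_k(\bI+\sigma_k\bW_k)^{-1},
\]
with $\sigma_0=0$, so that $\bB_0=\bW$. Put also $\bB_N=\bS_N^{-1}$. We have $\bQ_{k-1}=\bQ_k\bH_k$ and, for $k<N$, $\bR_{k-1}=\bR_k+\sigma_k\bQ_k\bQ_k^\dag$. The matrix inversion lemma therefore gives
\begin{equation}
\bW_{k-1}=\bH_k^\dag\bB_k\bH_k,\qquad k=1,\dots,N.
\end{equation}
The matrix $\bB_k$ is independent of $\bH_1,\dots,\bH_k$ and has rank $q_k=\min(n_k,\dots,n_N)$. Let $\bv^{(k)}$ list the reciprocals of its nonzero eigenvalues. By unitary invariance, given $\bB_k$, the vector $\bv^{(k-1)}$ has the law of $\mathbf y$ translated by $\sigma_{k-1}$. Here $\mathbf y$ is as in Lemma~\ref{le:wishart} with $M=q_k$, $L=n_{k-1}$ and $\bv=\bv^{(k)}$.

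\emph{2) A scalar recursion.} For $j<n$, define $\phi_j^{(0)}=g_j$ and
\begin{equation}\label{eq:rec}
\phi_j^{(k)}(v)=\frac1{\Gamma(n_{k-1}-j)}\int_0^\infty\phi_j^{(k-1)}\Big(\sigma_{k-1}+\frac v\xi\Big)\xi^{n_{k-1}-1}e^{-\xi}\,d\xi .
\end{equation}
For $j\ge n$, define monic polynomials by $\phi_j^{(0)}(v)=v^j$ and the following rule. If $\phi_j^{(k-1)}(\sigma_{k-1}+y)=\sum_lc_ly^l$, then
\begin{equation}\label{eq:recpoly}
\phi_j^{(k)}(v)=\sum_{l=0}^jc_l\,(n_{k-1}-j)_{j-l}\,v^l .
\end{equation}
Unrolling the recursions shows that $\phi_j^{(N)}=\phi_j$ in both cases. For $j<n_{k-1}$, rule (\ref{eq:recpoly}) agrees with (\ref{eq:rec}). For $j\ge n_{k-1}$, the rising factorial vanishes when $l<n_{k-1}$, so
\begin{equation}\label{eq:span}
\phi_j^{(k)}(v)\ \text{is a monic combination of}\ v^{n_{k-1}},\dots,v^j .
\end{equation}

\emph{3) Induction.} We show that
\begin{equation}\label{eq:ind}
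\E\Big\{\frac{\det[g_j(u_l)]}{\Delta(\bu)}\,\Big|\,\bB_k\Big\}=\frac{\det[\phi_j^{(k)}(v_i^{(k)})]_{1\le i\le q_k,\ 0\le j<q_k}}{\Delta(\bv^{(k)})} .
\end{equation}
This is trivial for $k=0$. Assume it for $k-1$ and integrate against the density of Lemma~\ref{le:wishart}. Translation does not change a Vandermonde product, so $\Delta(\mathbf y)$ cancels.

Expand the two remaining determinants and integrate term by term, as in Andr\'eief's identity. The result is a constant times $1/\Delta(\bv^{(k)})$ times a determinant of order $q_k$. Its first $q_{k-1}$ columns are
\[
\int_0^\infty\phi_j^{(k-1)}(\sigma_{k-1}+y)\,w(v_i,y)\,dy=\Gamma(n_{k-1}-j)\,\phi_j^{(k)}(v_i).
\]
Its other columns are $v_i^j$ for $n_{k-1}\le j<q_k$. By (\ref{eq:span}), these may be replaced by $\phi_j^{(k)}(v_i)$. This proves (\ref{eq:ind}) up to a constant independent of the $g_j$. For $g_j(u)=u^j$, every $\phi_j^{(k)}$ is monic of degree $j$ and both sides equal one. So the constant is one.

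All the integrals converge absolutely, because each function entering step $k$ grows at most like a power smaller than $n_{k-1}$. The same induction with permanents of absolute values justifies the interchanges. Repeated values $v_i$ occur with positive probability only at $k=N$. There the corresponding rows are replaced by derivatives in $v$, for which the same bounds hold. The case $k=N$ of (\ref{eq:ind}) is (\ref{eq:general}).

\section{Proof of Lemma \ref{le:entire}}\label{ap:entire}
For $\bA\succ0$ of order at least $n$, let $w_j(\bA)$ be the ratio of its leading principal minors of orders $j$ and $j-1$. It lies between the extreme eigenvalues of $\bA$. Put $\Pi_\bs(\bA)=\prod_{j=1}^nw_j(\bA)^{j-1-s_j}$. We use three standard facts.

(i) If $\bT$ is invertible and upper triangular, then $w_j(\bT^\dag\bA\bT)=|T_{jj}|^2w_j(\bA)$.

(ii) If $\bA$ has order $n$ and eigenvalues $1/u_i$, and $\bV$ is Haar unitary, then $\E\{\Pi_\bs(\bV^\dag\bA\bV)\}=\varphi_\bs(\bu)$. This is the Gelfand--Naimark integral \cite{GN}; see also \cite{KK}. It implies $|\varphi_\bs|\le\varphi_{\Re\bs}$.

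(iii) For $M\ge n$, a matrix in $\mathcal{CN}^{M\times n}$ factors as $\bK\bT$. Here $\bK$ is uniform among matrices with orthonormal columns and is independent of the upper triangular $\bT$. The $|T_{jj}|^2$ are independent gamma variables with shapes $M-j+1$. In Jacobian form, for $M\times L$ matrices with $M,L\ge n$,
\begin{equation}\label{eq:QR}
\int\Phi(\bH)\,d\bH=\frac{\pi^{\ell}}{\prod_{j=1}^n\Gamma(M-j+1)}\iint\Phi(\bV\bT)\prod_{j=1}^n|T_{jj}|^{2(M-j)}\,d\bT\,d\bV .
\end{equation}
In (\ref{eq:QR}), $d\bV$ is Haar probability measure on $U(M)$. The measure $d\bT$ is Lebesgue measure on the complex $M\times L$ matrices whose first $n$ columns vanish below the diagonal, and $\ell$ counts these zeros.

\emph{1) Reduction to minors.} Let all $\Re s_j<n$. Each computation below is made first for real $\bs$, where the integrands are positive, and then for complex $\bs$. Let $\bX\in\mathcal{CN}^{n_0\times n}$ be independent of $\bW$. We compute $\E\{\Pi_\bs(\bX^\dag\bW\bX)\mid\bW\}$ in two ways.

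Diagonalizing $\bW$ reduces $\bX$ to an $n\times n$ Gaussian matrix, and (i)--(iii) give
\[
\varphi_\bs(\bu)\prod_{j=1}^n\frac{\Gamma(n-s_j)}{\Gamma(n-j+1)} .
\]
Factoring $\bX=\bK\bT$ directly gives
\[
\E\{\Pi_\bs(\bK^\dag\bW\bK)\mid\bW\}\prod_{j=1}^n\frac{\Gamma(n_0-s_j)}{\Gamma(n_0-j+1)} .
\]
Since $\prod_{k=1}^N\Gamma(\tn_k-s)=\prod_{k=0}^N\Gamma(n_k-s)/\Gamma(n-s)$, it follows that
\begin{equation}\label{eq:GK}
G(\bs)=\E\{\Pi_\bs(\bK^\dag\bW\bK)\}\prod_{k=1}^N\prod_{j=1}^n\frac{\Gamma(n_k-j+1)}{\Gamma(n_k-s_j)} .
\end{equation}

\emph{2) Triangular coordinates.} Write $\bK=\bV_0\bJ$, where $\bV_0$ is Haar unitary and $\bJ$ denotes the first $n$ columns of an identity matrix. Apply (\ref{eq:QR}) successively for $k=1,\dots,N$ to write $\bH_k=\bV_k\bT_k\bV_{k-1}^\dag$. Let $t_{kj}$ be the $j$-th diagonal entry of $\bT_k$. Then $\bQ_0\bK=\bV_N\bJ\hat\bT$, where $\hat\bT$ is upper triangular of order $n$ with diagonal entries $\prod_kt_{kj}$. By (i),
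\[
w_j(\bK^\dag\bW\bK)=w_j(\bV_N^\dag\bR^{-1}\bV_N)\prod_{k=1}^N|t_{kj}|^2 .
\]
Put $\bT=(\bT_1,\dots,\bT_N)$ and
\[
\Phi_\bs(\bT)=\int f(\bH)\,\Pi_\bs(\bV_N^\dag\bR^{-1}\bV_N)\,d\bV_0\cdots d\bV_N .
\]
With $\ell$ now the total number of prescribed zeros, (\ref{eq:GK}) becomes
\begin{equation}\label{eq:GT}
G(\bs)=\pi^\ell\int\Phi_\bs(\bT)\prod_{k,j}\frac{|t_{kj}|^{2(n_k-s_j-1)}}{\Gamma(n_k-s_j)}\,d\bT .
\end{equation}
For the reference channel, $\Phi_\bs(\bT)=\pi^{-D}e^{-\|\bT\|^2}$ with $D=\sum_kn_kn_{k-1}$, and (\ref{eq:GT}) gives $G=1$.

In general, $\bR$ is a polynomial in the real coordinates of $\bT$, and $\bR\succeq\bS_N\succ0$. Hence $\ln w_j(\bV_N^\dag\bR^{-1}\bV_N)$ is smooth in $\bT$. Its derivatives and its exponential, raised to any fixed power, grow at most polynomially, uniformly in the $\bV_k$. For fixed $\bV_k$, the map $\bT\mapsto\bH$ is a linear isometry. So $\Phi_\bs$ is a Schwartz function of $\bT$, locally uniformly in $\bs$, and is entire in $\bs$. In particular (\ref{eq:GT}) converges absolutely when all $\Re s_j<n$, and so does the expectation defining $Z$.

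\emph{3) Continuation.} The complex derivative satisfies $\partial_t^L(t^L|t|^{2\alpha-2})=(\alpha)_L|t|^{2\alpha-2}$. For a Schwartz function $\Phi$ on $\mathbb C$ and $\Re\alpha>0$, integration by parts therefore gives
\begin{equation}\label{eq:parts}
\int\Phi(t)|t|^{2\alpha-2}\,d^2t=\frac1{(\alpha)_L}\int(-t)^L|t|^{2\alpha-2}\,\partial_t^L\Phi(t)\,d^2t .
\end{equation}
The last integral is holomorphic for $\Re\alpha>-L/2$. Applying this in every $t_{kj}$ yields
\begin{equation}\label{eq:Gint}
G(\bs)=\pi^\ell\int\prod_{k,j}\frac{(-t_{kj})^L|t_{kj}|^{2(n_k-s_j-1)}}{\Gamma(n_k-s_j+L)}\ \Big(\prod_{k,j}\partial_{t_{kj}}^L\Big)\Phi_\bs(\bT)\,d\bT .
\end{equation}
This converges when all $\Re s_j<n+L/2$. As $L$ is arbitrary, $G$ is entire. It is symmetric because $\varphi_\bs$ is symmetric in $\bs$.

\emph{4) Decay.} The function $Z(\bs)$ is a polynomial times the integral in (\ref{eq:GT}) with its gamma factors omitted. Given a bound on the $\Re s_j$, apply (\ref{eq:parts}) with a fixed large order $L$ for $k\ge2$, and with any order $L'\ge L$ for $k=1$. Since $\bR$ does not depend on $\bT_1$, the derivatives of $\Pi_\bs$ contribute at most $(1+\|\bs\|)^{nNL}$, whatever $L'$ is. In the stated region, the factors $1/(n_k-s_j)_L$ are bounded and $1/(n_1-s_j)_{L'}=O((1+|s_j|)^{-L'})$. Taking $L'$ large completes the proof.

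\section{Proof of Theorem \ref{th:asy}}\label{ap:asy}
Let $\psi(y)$ be $1_{[0,1]}(y)$ or $e^{-y}$. Its Mellin transform $\hat\psi(s)=\int_0^\infty y^{s-1}\psi(y)dy$ is $1/s$ or $\Gamma(s)$, respectively. Let $S_m(x)$ be the expectation of the $m$-th elementary symmetric polynomial in $\psi(\lambda_1/x),\dots,\psi(\lambda_n/x)$. Write $\cL=\ln(1/x)$.

\emph{1) An exact integral.} We claim that
\begin{equation}\label{eq:MB}
S_m(x)=\sum_{|I|=m}\frac1{(2\pi{\rm i})^m}\int\frac{\Delta(\bs)Z(\bs)}{\Delta_n}\prod_{j\in I}\hat\psi(s_j-j+1)\,x^{s_j-j+1}\,ds_j .
\end{equation}
The sum is over subsets $I$ of $\{1,\dots,n\}$. For $j\in I$, the variable $s_j$ runs over the line $\Re s_j=n-\frac12$. For $j\notin I$ it is fixed at $s_j=j-1$.

Suppose first that $\psi$ is any Schwartz function on $[0,\infty)$. Take the coefficient of $\omega^m$ in
\[
\prod_{l=1}^n\big(1+\omega\psi(\lambda_l/x)\big)=\frac{\det\big[u_l^{j-1}+\omega u_l^{j-1}\psi(\lambda_l/x)\big]_{l,j=1}^n}{\Delta(\bu)} .
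\]
In each selected column, insert the Mellin inversion formula
\[
u_l^{j-1}\psi(\lambda_l/x)=\frac1{2\pi{\rm i}}\int\hat\psi(s-j+1)\,x^{s-j+1}u_l^s\,ds .
\]
Taking expectations gives (\ref{eq:MB}), and $|\varphi_\bs|\le\varphi_{\Re\bs}$ justifies the interchange. For the indicator, take smooth functions supported in $[0,2]$ that decrease to it. Their Mellin transforms converge boundedly on the lines, so the decay of $Z$ lets us pass to the limit.

\emph{2) The contributing poles.} By Lemma~\ref{le:entire} and (\ref{eq:G}), the poles of $Z$ in $s_j$ lie at integers $p\ge n$ and have order at most $\nu(p)$, whatever the other variables are. Move each line to $\Re s_j=J+\frac12$, where $J$ is a large integer. This leaves clockwise circles of radius $1/4$ around the poles. A term with at least one variable on a far line is $O(x^{J-n+3/2})$, which is negligible. Every other term is a residue at integers $(p'_j)_{j\in I}$, and equals $x^{\sum_{j\in I}(p'_j-j+1)}$ times a polynomial in $\cL$.

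Such a residue vanishes if more than $\nu(p)$ of the $p'_j$ equal the same $p$. To see this, note that it depends only on the part of the Laurent expansion of $\Delta(\bs)Z(\bs)$ in which those variables all have negative exponents. That part is antisymmetric in them, so each of its monomials has distinct exponents. Only the $\nu(p)$ exponents $-1,\dots,-\nu(p)$ are available.

The least power of $x$ is therefore $d_r$. It arises only when $I=\{r,\dots,n\}$ and the $p'_j$ are a rearrangement of $p_1,\dots,p_m$. Consequently
\begin{equation}\label{eq:Sm}
S_m(x)=x^{d_r}P(\cL)+O(x^{d_r+\epsilon})
\end{equation}
for a polynomial $P$. Write $\bs=(0,\dots,r-2,\zeta_1,\dots,\zeta_m)$ and $b_p=\#\{i\le m:p_i=p\}$. Summing the rearrangements by antisymmetry gives
\begin{equation}\label{eq:residue}
P(\cL)=\frac{(-1)^m}{\prod_pb_p!}\mathop{\rm Res}_{\boldsymbol\zeta=(p_1,\dots,p_m)}\frac{\Delta(\bs)Z(\bs)}{\Delta_n}\det\big[\hat\psi(\zeta_i-r+2-j)\big]_{i,j=1}^m\,e^{\cL\sum_i(p_i-\zeta_i)} .
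\end{equation}

\emph{3) The leading coefficient.} The determinant in (\ref{eq:residue}) equals $(-1)^{m(m-1)/2}\Delta(\boldsymbol\zeta)\Psi(\boldsymbol\zeta)$, where
\begin{equation}\label{eq:Psi}
\Psi(\boldsymbol\zeta)=\Delta_m\prod_{i=1}^m\frac{\Gamma(\zeta_i-n+1)}{\Gamma(\zeta_i-n+m+1)}\qquad\text{or}\qquad\Psi(\boldsymbol\zeta)=\prod_{i=1}^m\Gamma(\zeta_i-n+1).
\end{equation}
The first case, for the indicator, is Cauchy's determinant. The second is a Vandermonde determinant once $\Gamma(\zeta_i-n+1)$ is removed from row $i$. Moreover, by (\ref{eq:G}),
\[
\frac{\Delta(\bs)Z(\bs)}{\Delta_n}=G(\bs)\frac{\Delta(\boldsymbol\zeta)}{\Delta_m}\prod_{i=1}^m\frac{\binom{\zeta_i}{r-1}\prod_{k=1}^N\Gamma(\tn_k-\zeta_i)}{\theta(n-i)} .
\]
Put $\zeta_i=p_i-\varepsilon_i$, and let $\boldsymbol\varepsilon^{(p)}$ collect the $\varepsilon_i$ with $p_i=p$. The $i$-th numerator in the last product is $\pm\varepsilon_i^{-\nu(p_i)}(\theta(p_i)+O(\varepsilon_i))$. Thus $P(\cL)$ is the coefficient of $(\varepsilon_1\cdots\varepsilon_m)^{-1}$ in
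\begin{equation}\label{eq:local}
\mathcal H(\boldsymbol\varepsilon)\,e^{\cL\sum_i\varepsilon_i}\prod_p\frac{\Delta(\boldsymbol\varepsilon^{(p)})^2}{b_p!\prod_{i:\,p_i=p}\varepsilon_i^{\nu(p)}} ,
\end{equation}
where $\mathcal H$ is holomorphic near $\mathbf 0$ and
\[
\mathcal H(\mathbf 0)=\pm G_r\,\frac{\Psi(p_1,\dots,p_m)}{\Delta_m}\prod_{p_i<p_j}(p_j-p_i)^2\prod_{i=1}^m\frac{\theta(p_i)}{\theta(n-i)} .
\]
Here and below, the signs depend only on $r$ and the antenna numbers.

Since $b_p=\nu(p)$ for $p<p_m$, the product over $p$ in (\ref{eq:local}) is homogeneous of degree $-m-\kappa_r$. Only the part of degree $\kappa_r$ in $\mathcal H(\boldsymbol\varepsilon)e^{\cL\sum\varepsilon_i}$ contributes. Hence $\deg P\le\kappa_r$, and the coefficient of $\cL^{\kappa_r}$ is found by replacing $\mathcal H$ with $\mathcal H(\mathbf 0)$ and $\cL$ with $1$. By Andr\'eief's identity, that coefficient is
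\[
\mathcal H(\mathbf 0)\prod_p\det\Big[\frac1{(\nu(p)-1-i-j)!}\Big]_{i,j=0}^{b_p-1},
\]
with $1/l!=0$ for $l<0$.

For each $p$, reverse the columns and put $c_j=\nu(p)-b_p+j$. The determinant becomes
\[
\pm\det\Big[\frac1{(c_j-i)!}\Big]=\pm\frac{\Delta(\mathbf c)}{\prod_jc_j!}=\pm\prod_{j=0}^{b_p-1}\frac{j!}{(\nu(p)-b_p+j)!},
\]
which is $\pm1$ for $p<p_m$. For the indicator, the coefficient of $\cL^{\kappa_r}$ is therefore $\pm G_rC_r$. The sign is positive, because $S_m\ge0$ and $G_r=1$ for the reference channel. For the exponential with $m=n$, (\ref{eq:Psi}) gives the extra factor $\prod_ip_i!/\Delta_n$ in (\ref{eq:laplace}).

\emph{4) From $S_m$ to the cdf.} Take $\psi=1_{[0,1]}$, and let $\mathcal N$ count the $\lambda_l$ not exceeding $x$. Then $S_m=\E\{\binom{\mathcal N}m\}$ and $F_r(x)=\Pr(\mathcal N\ge m)$. The Bonferroni inequalities give
\[
S_m-mS_{m+1}\le F_r(x)\le S_m .
\]
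If $r=1$, then $S_{m+1}=0$. Otherwise $d_{r-1}\ge d_r+2$, so $S_{m+1}=O(x^{d_r+1})$ by (\ref{eq:Sm}). This proves the expansion with $P_r=P$.

\emph{5) Positivity.} Let $\mathcal A_x$ be the set of $\bH$ for which the $r$-th eigenvalue of $\bQ_0^\dag\bQ_0$ is at most $x$. Let $\mathbb P_0$ be the standard Gaussian law on $\mathbb C^D$. We have shown that $\mathbb P_0(\mathcal A_x)\sim C_rx^{d_r}\cL^{\kappa_r}$. Comparison with the Gaussian law of variance two gives
\[
\mathbb P_0\big(\mathcal A_x\cap\{\|\bH\|>M\}\big)\le2^De^{-M^2/2}\,\mathbb P_0(\mathcal A_{x/2^N})\le2^De^{-M^2/2}\,\mathbb P_0(\mathcal A_x).
\]
For a fixed large $M$, the set $\mathcal A_x\cap\{\|\bH\|\le M\}$ therefore has Lebesgue measure at least $\mathbb P_0(\mathcal A_x)/2$.

By homogeneity of $\bQ_0$, we may rescale this ball to one on which $f\ge f(\mathbf 0)/2$. Also $\bW\preceq\bQ_0^\dag\bQ_0/\lambda_{\min}(\bS_N)$. Hence $F_r(x)\ge c\,\mathbb P_0(\mathcal A_{cx})$ for some $c>0$. This forces $G_r>0$ and $\deg P_r=\kappa_r$.

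\section{Proof of Theorem \ref{th:G}}\label{ap:G}
For $0\le\Re s_j<n$, take $g_{j-1}(u)=u^{s_j}$ in (\ref{eq:general}) and (\ref{eq:phig}). This gives
\[
\frac{\Delta(\bs)Z(\bs)}{\Delta_n}=\frac{\det[\mu(s_j^{(N)},z_i)]}{\Delta(\bz)}\prod_{k=0}^{N-1}\prod_{j=1}^n\frac{\Gamma(n_k-s_j)}{\Gamma(n_k-j+1)} .
\]
For the reference channel, $\mu(s,z)=z^s$ and all $z_i=1$, so the first factor on the right is $\Delta(\bs^{(N)})/\Delta_{n_N}$. Dividing the identity by its reference version gives (\ref{eq:GR}). Both sides of (\ref{eq:GR}) are entire, so it holds for all $\bs$.

Transmit correlation replaces $\bW$ by $\bO_0^{1/2}\bW\bO_0^{1/2}$. In (\ref{eq:GK}), factor $\bO_0^{1/2}\bK=\bK'\bT'$, with $\bK'$ having orthonormal columns and $\bT'$ upper triangular. By fact (i),
\[
\Pi_\bs(\bK^\dag\bO_0^{1/2}\bW\bO_0^{1/2}\bK)=\Pi_\bs(\bK^\dag\bO_0\bK)\,\Pi_\bs(\bK'^\dag\bW\bK').
\]
The law of $\bW$ is unitarily invariant, so the mean of the second factor given $\bK$ does not depend on $\bK$. The first factor has mean $\varphi_{\bs^{(0)}}(\bv_0)$, by fact (ii) in dimension $n_0$.

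If the relays are noiseless, then $\bR=\bS_N$. Write $\bH_1\bK'=\bK_1\bT_1$ as in fact (iii). The matrix $\bK_1$ is uniform and independent of $\bT_1$, so the same step applies to $\bO_1^{1/2}\bK_1$. Continuing along the chain gives the last claim.

\section{Proof of Corollary \ref{co:dual}}\label{ap:dual}
Let $[i,j)$ denote the integers $i,\dots,j-1$, and take unions with multiplicity. Put $\tau=n_0+n_1+n_2$. The list $p_1,\dots,p_n$ is $[\tn_1,A)\cup[\tn_2,A')$, where
\[
(A,A')=\begin{cases}(\tn_0+\tn_1,\ \tn_2),&\delta=0,\\ (\lceil\tau/2\rceil,\ \lfloor\tau/2\rfloor),&\delta>0.\end{cases}
\]
Its last level is partly filled exactly when $\delta$ is odd, which gives $\kappa_1$. The consecutive list $[\tn_1,\tn_1+n)$ would give $d_1=\tn_0\tn_1$. Compared with it, the $j$-th of the last $\delta$ entries is lower by $\lfloor j/2\rfloor$. These reductions sum to $\lfloor\delta^2/4\rfloor$.

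Next, $\{A,A'\}=\{n_0+h,\ n_1+n_2-h\}$. This holds because $h=\lfloor(n_1+n_2-n_0)/2\rfloor$ when $\delta>0$. When $\delta=0$, we have $h=0$ if $n_0$ is the largest antenna number and $h=\min(n_1,n_2)$ otherwise. A union of intervals is determined by its left and right endpoints. Appending $[n,n_2)$ to the list therefore shows that the exponents in (\ref{eq:GR}) are
\[
[n_1,\ n_1+n_2-h)\cup[n_0,\ n_0+h).
\]
The right side of (\ref{eq:GR}) is symmetric and entire in all $n_2$ exponents. We may thus shift the second group by a small $\epsilon>0$ and let $\epsilon\to0$ at the end.

Substituting $\xi_1=zw$ in (\ref{eq:mu}) gives
\begin{equation}\label{eq:dualmu}
\partial_z^i\big(z^{-n_1}\mu(s,z)\big)=\frac{(-1)^i}{\Gamma(n_1-s)}\int_0^\infty(1+aw)^sw^{n_1-s-1+i}e^{-zw}\,dw ,
\end{equation}
which holds for $\Re s<n_1+i$ by continuation. Multiplying all columns by $z^{-n_1}$ does not change their Wronskian at $z=1$. By (\ref{eq:span}), the first group of columns then consists of monic polynomials of degrees $0,\dots,n_2-h-1$. The Wronskian reduces to the minor formed by the second group and the derivatives of orders $n_2-h,\dots,n_2-1$.

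If $h=0$, nothing depends on $a$ and $G_1=1$. If $h>0$, then $\alpha\ge0$, so (\ref{eq:dualmu}) applies to every entry of that minor. Up to a factor independent of $a$, the minor is
\[
\det\Big[\int_0^\infty(1+aw)^{n_0+\epsilon}(a+1/w)^j\,w^{\alpha+h-1+i-\epsilon}e^{-w}\,dw\Big]_{i,j=0}^{h-1}.
\]
Column operations replace $(a+1/w)^j$ by $w^{-j}$. Reverse the columns and divide by the same expression at $a=0$, where the right side of (\ref{eq:GR}) equals one. Letting $\epsilon\to0$ gives
\[
G_1=\frac{\det\big[\int_0^\infty(1+aw)^{n_0}w^{\alpha+i+j}e^{-w}\,dw\big]_{i,j=0}^{h-1}}{\det[(\alpha+i+j)!]_{i,j=0}^{h-1}} .
\]
The denominator equals $\prod_{j<h}j!\,(\alpha+j)!$, and the binomial theorem gives (\ref{eq:hankel}).

\end{document}
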